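\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\rk}{\operatorname{rk}}

\title{\uppercase{Bounded class group ranks in cyclotomic towers of prime conductor}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove an analogue of Iwasawa's $\mu=0$ conjecture for the cyclic $p$-towers contained in $K(\mu_\ell)$, where $\ell$ is a single auxiliary prime. It holds for every odd $p$ if $K$ is totally real, and for every odd unramified $p$ if $K$ is any number field. This establishes for $p$-ranks the stability that Gras has conjectured for $p$-class numbers.
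\end{abstract}
\footnotetext{\textit{Mathematics Subject Classification.} Primary 11R29, Secondary 11R23, 11R34. \textit{Key words.} Class groups, cyclic towers, $\mu$-invariant, auxiliary primes.}

\section{Introduction}

Let $K$ be a number field of degree $d$ and let $p$ be an odd prime number. For a number field $F$ we write $\cH(F)$ for the $p$-part of its ideal class group, and $\rk\cH(F)$ for the $p$-rank of that group. Given a prime $\ell\equiv1 \pmod p$, let $p^{N_\ell}$ be the exact power of $p$ dividing $\ell-1$. For $0\leq n\leq N_\ell$ let $\Q(\ell)_n$ be the subfield of $\Q(\mu_\ell)$ of degree $p^n$, and put $K_n:=K\Q(\ell)_n$. The tower $(K_n)$ is a tamely ramified counterpart of the cyclotomic $\Z_p$-extension of $K$.

Iwasawa's conjecture $\mu=0$ says that the $p$-ranks of the class groups are bounded in the cyclotomic $\Z_p$-extension. It is known for abelian fields \cite{FW} and it passes to Galois $p$-extensions \cite{Iw}, but it is open in general. For the towers $(K_n)$, with $K$ totally real, Gras conjectures that the order of $\cH(K_n)$ becomes stationary, and that $\cH(K)$ capitulates, for infinitely many $\ell$ \cite[Conjecture 1.4]{Gr22}. Extending a result of Fukuda \cite{Fu}, he shows that the orders, or the ranks, remain constant once they agree in two consecutive layers \cite[Theorem 1.2]{Gr22}. This criterion does not tell us that they ever agree. The principalization theorems of Gras \cite{Gr97}, Kurihara \cite{Ku} and Bosca \cite{Bo} use several ramified primes. They rest on bounds for the ambiguous classes, and such bounds still allow the rank to grow in proportion to the degree.

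Our purpose is to settle the question for the ranks. Let $\widetilde K$ be the normal closure of $K$, let $\Delta:=\Gal(\widetilde K/\Q)$, and let $p^e$ be the exact power of $p$ dividing $\#\Delta$. Our only hypothesis is that
\begin{equation}\label{hyp}
\widetilde K\cap\Q(\mu_p)\ \text{is totally real}.
\end{equation}
It is satisfied if $K$ is totally real, and also if $p$ is unramified in $K$. The group $\Delta$ is arbitrary, and $p$ may divide its order.

\begin{theorem}\label{main}
Assume (\ref{hyp}), and let $n_0$ be the least integer such that $p^{n_0}>d(p^e+1)$. There is a constant $C$, depending only on $K$ and $p$, with the following property. For every $N\geq1$ there is a set of primes $\ell\equiv1\pmod{p^N}$, of positive density, for which
\begin{itemize}
\item[(i)] $\rk\cH(K_n)\leq C$ for $0\leq n\leq N_\ell$,
\item[(ii)] $\rk\cH(K_n)$ is independent of $n$ for $n_0\leq n\leq N_\ell$.
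\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $\ell$ be one of these primes, and let $n_1$ be the least positive integer such that $p^{n_1-1}\geq C$.
\begin{itemize}
\item[(i)] For $n_1\leq n<N_\ell$ we have $\#\cH(K_{n+1})=p^{\lambda_n}\#\cH(K_n)$, where
$C\geq\lambda_{n_1}\geq\lambda_{n_1+1}\geq\cdots\geq0$.
\item[(ii)] For $n_1\leq n\leq N_\ell$, every class of $\cH(K)$ becomes a $p^{n-n_1}$-th power in $\cH(K_n)$.
\end{itemize}
\end{corollary}

Thus the range $n_1\leq n\leq N_\ell$ is covered by at most $C+1$ intervals, on each of which Iwasawa's class number formula holds with $\mu=0$. The constant $C$ is given in (\ref{const}), and the proofs are completed in Section \ref{ranks}. We do not prove Gras's conjecture on the orders, which requires some $\lambda_n$ to vanish and is the counterpart of Greenberg's conjecture. The case $p=2$ and the fields not satisfying (\ref{hyp}) are also left open.

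The method is to embed each nontrivial simple $\F_p[\Delta]$-module $V$ in a Galois module $W_V$ which has no unramified cohomology classes over $\Q$, and to choose $\ell$ so that none appear in the tower. The prime $\ell$ is found by Kummer theory and the Chebotarev theorem, as in the Euler system arguments of Thaine, Kolyvagin and Rubin, cf.\ \cite[Theorem 3.1]{Ru}. Nonsplit Galois modules have been used to study $p$-ranks of class groups by Calegari and Emerton \cite{CE} and by Schaefer and Stubley \cite{SS}. The related description of class groups in cyclic extensions by cup and Massey products is due to Sharifi \cite{Sh}.

\section{The modules $W_V$}

By a module we mean a finite dimensional $\F_p$-vector space with a continuous action of $G_\Q$. Dimensions are taken over $\F_p$ unless another field is indicated. We fix a complex conjugation $\iota\in G_\Q$, and for a module $U$ we put $U^*:=\Hom(U,\mu_p)$.

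For a number field $F$, let $S(F,U)$ be the finite group of classes in $H^1(F,U)$ which are unramified at every finite prime, that is, which vanish on every inertia group. Let $H^1_{\ur}(\Q_q,U)$ be the group of unramified local classes at a prime $q$. Let $S^\perp(U^*)$ be the group of classes in $H^1(\Q,U^*)$ whose localization at every prime $q$, including $q=p$, is orthogonal to $H^1_{\ur}(\Q_q,U)$ under the local Tate pairing $\langle\ ,\ \rangle_q$.

\begin{theorem}\label{duality}
Let $U$ be a module.
\begin{itemize}
\item[(i)] If $q\neq p$ and $U$ is unramified at $q$, then $H^1_{\ur}(\Q_q,U)$ and $H^1_{\ur}(\Q_q,U^*)$ are exact annihilators of each other.
\item[(ii)] For $c\in H^1(\Q,U)$ and $x\in H^1(\Q,U^*)$ we have $\sum_q\langle c,x\rangle_q=0$.
\item[(iii)] We have
\begin{equation}\label{GW}
\dim S^\perp(U^*)=\dim S(\Q,U)+\dim U^{\iota}-\dim U^{G_\Q}+\dim (U^*)^{G_\Q}.
\end{equation}
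\end{itemize}
\end{theorem}
\begin{proof}
These are local duality, the reciprocity law for the Brauer group, and the formula of Greenberg and Wiles. See \cite[(7.2.15), (8.1.17), (8.7.9)]{NSW}. As $p$ is odd, the real place contributes nothing to (ii), and it contributes $\dim U^\iota$ to (iii). The finite primes contribute nothing to (iii), because $H^1_{\ur}(\Q_q,U)$ and $H^0(\Q_q,U)$ have the same order.
\end{proof}

If $G_\Q$ acts trivially on $U$, then Minkowski's theorem and (\ref{GW}) give
\begin{equation}\label{trivial}
S(\Q,U)=0\quad\text{and}\quad S^\perp(U^*)=0.
\end{equation}
The next lemma is a standard cohomological form of the criterion of Gras and Munnier \cite{GM}.

\begin{lemma}\label{criterion}
Let $\ell\neq p$ be a prime at which $U$ is unramified. Suppose that the localization map $S^\perp(U^*)\to H^1_{\ur}(\Q_\ell,U^*)$ is onto. Then every class $c\in H^1(\Q,U)$ which is unramified outside $\ell$ belongs to $S(\Q,U)$.
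\end{lemma}
\begin{proof}
For $x\in S^\perp(U^*)$ we have $\langle c,x\rangle_q=0$ for all $q\neq\ell$, and hence for $q=\ell$. So the localization of $c$ at $\ell$ annihilates $H^1_{\ur}(\Q_\ell,U^*)$. Now apply Theorem \ref{duality}(i).
\end{proof}

Let $V$ be a nontrivial simple module. Its endomorphism ring $k_V$ is a finite field, and $A_V:=S(\Q,V)$ is a vector space over $k_V$. We represent each $a\in A_V$ by a cocycle $z_a$, chosen so that $a\mapsto z_a$ is $k_V$-linear.

\begin{definition}
We denote by $W_V$ the space $V\oplus A_V$ with the action
\[
g(v,a):=(gv+z_a(g),\,a),\qquad g\in G_\Q.
\]
\end{definition}

We obtain an exact sequence of $k_V[G_\Q]$-modules
\begin{equation}\label{ext}
0\longrightarrow V\longrightarrow W_V\longrightarrow A_V\longrightarrow0,
\end{equation}
with trivial action on $A_V$. Its connecting map $A_V\to H^1(\Q,V)$ is the inclusion.

\begin{lemma}\label{socle}
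Every nonzero submodule of $W_V$ contains $V$. Consequently the kernel of $W_V^*\to V^*$ is the only maximal submodule of $W_V^*$.
\end{lemma}
\begin{proof}
A submodule which does not contain $V$ meets $V$ trivially. It therefore embeds in $A_V$, and its elements are fixed by $G_\Q$. If $(v,a)$ is one of them, then $z_a(g)=v-gv$ is a coboundary, so $a=0$. Hence the submodule is zero. The second assertion follows by duality.
\end{proof}

\begin{proposition}\label{W}
The following assertions hold.
\begin{itemize}
\item[(i)] $S(\Q,W_V)=0$.
\item[(ii)] $\dim S^\perp(W_V^*)\geq\dim W_V^\iota$.
\item[(iii)] The natural map $S^\perp(W_V^*)\to H^1(\Q,V^*)$ is injective.
\end{itemize}
\end{proposition}
\begin{proof}
Let $I\subset G_\Q$ be an inertia group and let $a\in A_V$. There is $v\in V$ such that $z_a(g)=gv-v$ for all $g\in I$, and then $(-v,a)$ is fixed by $I$. Thus
\begin{equation}\label{inertia}
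W_V^I\longrightarrow A_V\quad\text{is onto}.
\end{equation}

Let $c\in S(\Q,W_V)$. Its image in $H^1(\Q,A_V)$ vanishes by (\ref{trivial}), so $c$ comes from some $a\in H^1(\Q,V)$. By (\ref{inertia}) the map $H^1(I,V)\to H^1(I,W_V)$ is injective for every $I$. Hence $a\in A_V$. So $a$ is in the image of the connecting map of (\ref{ext}), and $c=0$. This proves (i).

Lemma \ref{socle} gives $W_V^{G_\Q}=0$, and (ii) follows from (\ref{GW}).

An element of the kernel in (iii) comes from a class $y\in H^1(\Q,A_V^*)$. At each prime $q$, this class is orthogonal to the image of
\[
H^1_{\ur}(\Q_q,W_V)\longrightarrow H^1_{\ur}(\Q_q,A_V).
\]
This map is obtained from (\ref{inertia}) by taking coinvariants under Frobenius, so it is onto. Therefore $y\in S^\perp(A_V^*)$, and $y=0$ by (\ref{trivial}).
\end{proof}

\section{The auxiliary primes}

From now on we assume (\ref{hyp}) and we fix $N\geq1$. Let $\Sigma$ be the set of primes ramified in $K$. Let $\mathcal V$ be a set of representatives of the isomorphism classes of nontrivial simple $\F_p[\Delta]$-modules. Let $F$ be the smallest extension of $\widetilde K$ such that $G_F$ acts trivially on $W_V$ for all $V\in\mathcal V$. Then $F/\Q$ is finite Galois, and $F/\widetilde K$ is a $p$-extension. We put $\Omega:=F(\mu_{p^N})$.

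\begin{lemma}\label{restriction}
There exists $\tau\in G_F$ which acts on $\mu_{p^N}$ by inversion. If $G_F$ acts trivially on a module $U$, then the restriction map
\[
H^1(\Q,U^*)\longrightarrow\Hom(G_\Omega,U^*)
\]
is injective.
\end{lemma}
\begin{proof}
Each of the two extensions
\[
\widetilde K\cap\Q(\mu_p)\ \subset\ \widetilde K\cap\Q(\mu_{p^N})\ \subset\ F\cap\Q(\mu_{p^N})
\]
has degree a power of $p$. By (\ref{hyp}), $\iota$ fixes the first field. Since $p$ is odd, it also fixes the last one. This gives the existence of $\tau$. The image of $\tau$ in $\Gal(\Omega/\Q)$ is central and acts on $U^*$ by $-1$. A central element acts trivially on cohomology, so $H^1(\Gal(\Omega/\Q),U^*)=0$. We conclude by the inflation-restriction sequence.
\end{proof}

For $V\in\mathcal V$, the field $k_V$ acts on $W_V^*$ and $V^*$ by transposition, and it preserves $S^\perp(W_V^*)$. We choose cocycles $x_{V,1},\ldots,x_{V,b_V}$ whose classes form a $k_V$-basis of $S^\perp(W_V^*)$. For $q\in\Sigma$ we put $\kappa_q(g):=g(q^{1/p})/q^{1/p}$. Together these cocycles define a cocycle
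\[
\xi:G_\Q\longrightarrow\mathcal U:=\prod_{V\in\mathcal V}(W_V^*)^{b_V}\times\prod_{q\in\Sigma}\mu_p.
\]
The modules $W_V^*$ have $\mu_p$ as a common composition factor whenever $A_V\neq0$. The following lemma shows that the coordinates of $\xi$ are independent in spite of this.

\begin{lemma}\label{onto}
We have $\xi(G_\Omega)=\mathcal U$.
\end{lemma}
\begin{proof}
The restriction of $\xi$ to $G_\Omega$ is a $G_\Q$-equivariant homomorphism, so its image is a submodule. Suppose that it is proper. Then there are a simple module $Z$ and a nonzero map of modules $f:\mathcal U\to Z$ such that $f\circ\xi$ vanishes on $G_\Omega$. By Lemma \ref{socle}, the restriction of $f$ to each factor $W_V^*$ factors through $V^*$. The simple modules $\mu_p$ and $V^*$, for $V\in\mathcal V$, are pairwise nonisomorphic. So there are two cases.

If $Z=V^*$, then $f\circ\xi$ is the image in $V^*$ of a combination $\sum_i\alpha_ix_{V,i}$, where the $\alpha_i\in k_V$ are not all zero. Its class is nonzero by Proposition \ref{W}(iii). If $Z=\mu_p$, then $f\circ\xi$ is a Kummer cocycle of a number $\prod_{q\in\Sigma} q^{\alpha_q}$, where the $\alpha_q$ are not all divisible by $p$. Its class is again nonzero. Both cases contradict Lemma \ref{restriction}.
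\end{proof}

\begin{theorem}\label{primes}
There is a set $\mathcal L_N$ of primes, of positive density, such that every $\ell\in\mathcal L_N$ has the following properties:
\begin{itemize}
\item[(i)] $\ell\equiv1\pmod{p^N}$ and $\ell$ is unramified in $F$,
\item[(ii)] every $q\in\Sigma$ is inert in $\Q(\ell)_{N_\ell}$,
\item[(iii)] for every $V\in\mathcal V$ the map $S^\perp(W_V^*)\to H^1_{\ur}(\Q_\ell,W_V^*)$ is onto.
\end{itemize}
\end{theorem}
\begin{proof}
Put $\sigma_0:=\iota\tau$. It acts trivially on $\mu_{p^N}$ and as $\iota$ on each $W_V$. Hence $W_V^*/(\sigma_0-1)W_V^*$ is dual to $W_V^\iota$. By Proposition \ref{W}(ii), its dimension over $k_V$ is at most $b_V$.

For $h\in G_\Omega$ we have $\xi(h\sigma_0)=\xi(h)+\xi(\sigma_0)$. By Lemma \ref{onto} we may therefore choose $\sigma\in G_\Omega\sigma_0$ in such a way that
\begin{itemize}
\item[(a)] $\kappa_q(\sigma)\neq1$ for every $q\in\Sigma$,
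\item[(b)] for every $V\in\mathcal V$, the elements $x_{V,i}(\sigma)$ span $W_V^*/(\sigma-1)W_V^*$ over $k_V$.
\end{itemize}
Let $\Omega'$ be the fixed field of the kernel of $\xi|_{G_\Omega}$. It is finite Galois over $\Q$, and $\xi$ factors through $\Gal(\Omega'/\Q)$. We take for $\mathcal L_N$ the set of primes which are unramified in $\Omega'$ and whose Frobenius class contains $\sigma|_{\Omega'}$. It has positive density by the Chebotarev theorem.

Let $\ell\in\mathcal L_N$, and fix a prime above $\ell$ with Frobenius $\sigma|_{\Omega'}$. Since $\sigma$ fixes $\mu_{p^N}$, we have (i). By (a), no $q\in\Sigma$ is a $p$-th power modulo $\ell$. The Frobenius of $q$ thus generates the cyclic $p$-group $\Gal(\Q(\ell)_{N_\ell}/\Q)$, which is (ii). Finally, evaluation at Frobenius is a $k_V$-linear isomorphism from $H^1_{\ur}(\Q_\ell,W_V^*)$ to $W_V^*/(\sigma-1)W_V^*$. So (b) gives (iii).
\end{proof}

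\section{The $p$-ranks}\label{ranks}

We fix $\ell\in\mathcal L_N$ and put $M:=\Q(\ell)_{N_\ell}$. The prime $\ell$ is totally ramified in $M$ and unramified in $\widetilde K$. We may therefore identify $\Gal(\widetilde KM/M)$ with $\Delta$, and $\Gal(KM/K)$ with $\mathrm G:=\Gal(M/\Q)$. Let $\gamma$ be a generator of $\mathrm G$, and put
\[
T:=\gamma-1,\qquad \nu_n:=1+\gamma+\cdots+\gamma^{p^n-1},\qquad X:=\cH(KM).
\]
We write $X$ additively.

\begin{theorem}\label{stable}
For every simple $\F_p[\Delta]$-module $V$, the restriction map $S(\Q,V)\to S(M,V)$ is an isomorphism.
\end{theorem}
\begin{proof}
Only one prime ramifies in the $p$-extension $M/\Q$, so the class number of $M$ is prime to $p$, by \cite[Theorem 10.4]{Wa}. Hence both groups vanish when $V$ is trivial.

Let $V\in\mathcal V$. Since $G_M$ maps onto $\Delta$, we have $V^{G_M}=0$, and restriction is injective. The submodule $W_V^{G_M}$ of $W_V$ does not contain $V$, so it vanishes by Lemma \ref{socle}. The Hochschild--Serre sequence then gives
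\[
H^1(\Q,W_V)\simeq H^1(M,W_V)^{\mathrm G}.
\]
Thus an element of $S(M,W_V)^{\mathrm G}$ is the restriction of a class $c\in H^1(\Q,W_V)$. This class is unramified outside $\ell$, because the inertia groups of the other primes are contained in $G_M$. By Theorem \ref{primes}(iii) and Lemma \ref{criterion} we have $c\in S(\Q,W_V)$, and so $c=0$ by Proposition \ref{W}(i). As $\mathrm G$ is a $p$-group, we deduce that
\[
S(M,W_V)=0.
\]
Consequently $S(M,V)$ lies in the kernel of $H^1(M,V)\to H^1(M,W_V)$. By (\ref{ext}), this kernel consists of the restrictions of the classes in $A_V=S(\Q,V)$.
\end{proof}

Let $P:=\F_p[\Delta/\Gal(\widetilde K/K)]$, and let $V_1,\ldots,V_s$ be its composition factors, counted with multiplicity. We have $s\leq d$. For $q\in\Sigma$ let $I_q\subset\Delta$ be an inertia group at $q$. We define
\begin{equation}\label{const}
C:=\sum_{j=1}^s\Bigl(\dim S(\Q,V_j)+\sum_{q\in\Sigma}\dim H^1(I_q,V_j)\Bigr).
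\end{equation}
This number depends neither on $N$ nor on $\ell$.

\begin{proposition}\label{bound}
We have $\rk X\leq C$ and $T^{d(p^e+1)}X\subset pX$.
\end{proposition}
\begin{proof}
Let $E$ be the Hilbert $p$-class field of $\widetilde KM$. It is Galois over $\Q$, and we put $\Pi:=\Gal(E/M)$. The Hilbert $p$-class field of $KM$ is contained in $E$. Class field theory and Shapiro's lemma therefore give
\begin{equation}\label{shapiro}
\Hom(X,\F_p)\subset H^1(\Gal(E/KM),\F_p)\simeq H^1(\Pi,P).
\end{equation}
These maps are $\mathrm G$-equivariant, as one sees by lifting $\gamma$ to $\Gal(E/K)$. A composition series of $P$ induces a $\mathrm G$-stable filtration of $H^1(\Pi,P)$, whose $j$-th graded piece is a subquotient of $H^1(\Pi,V_j)$.

Let $V$ be one of the $V_j$. The extension $E/M$ is unramified outside $\Sigma$. By Theorem \ref{primes}(ii), each $q\in\Sigma$ lies under a single prime of $M$. We fix an inertia group $J_q\subset\Pi$ at that prime which maps onto $I_q$. Since $E/\widetilde KM$ is unramified, $J_q\to I_q$ is an isomorphism. The kernel of
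\begin{equation}\label{res}
H^1(\Pi,V)\longrightarrow\bigoplus_{q\in\Sigma}H^1(J_q,V)
\end{equation}
embeds in $S(M,V)$ by inflation. By Theorem \ref{stable}, this kernel has dimension at most $\dim S(\Q,V)$ and is killed by $T$. Summing over $j$ and using (\ref{shapiro}), we obtain $\rk X\leq C$.

Now fix $q\in\Sigma$. As $q$ is inert in $M$, the group $J_q$ is an inertia group in $\Gal(E/\Q)$, and the corresponding decomposition group maps onto $\mathrm G$. We lift $\gamma$ to an element $\tilde\gamma$ of that decomposition group, of order a power of $p$. Then $\tilde\gamma^{p^e}$ has trivial image in $\Delta$. So it acts trivially on $V$. It also centralizes $J_q$, because it normalizes $J_q$ and $J_q$ embeds in $\Delta$. Hence it acts trivially on $H^1(J_q,V)$.

In $\F_p[\mathrm G]$ we have $\gamma^{p^e}-1=T^{p^e}$. It follows that $T^{p^e}$ sends $H^1(\Pi,V)$ into the kernel of (\ref{res}), and that $T^{p^e+1}$ kills $H^1(\Pi,V)$. Thus $T^{d(p^e+1)}$ kills $H^1(\Pi,P)$. By (\ref{shapiro}) and duality it kills $X/pX$.
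\end{proof}

We shall descend from $X$ to the lower layers by Iwasawa's classical argument, cf.\ \cite[\S13.3]{Wa}.

\begin{lemma}\label{descent}
There is a $\Z_p[\mathrm G]$-submodule $Y$ of $X$ such that $\cH(K_n)\simeq X/\nu_nY$ for $0\leq n\leq N_\ell$.
\end{lemma}
\begin{proof}
Let $H$ be the Hilbert $p$-class field of $KM$. The primes which ramify in $KM/K$ are those above $\ell$, and they are totally ramified. Identifying one of their inertia groups with $\mathrm G$, we have $\Gal(H/K)=X\rtimes\mathrm G$. For each prime of $K$ above $\ell$ we choose an inertia group. It has a generator of the form $y_i\gamma$, with $y_i\in X$. Let $Y$ be the subgroup generated by $TX$ and the $y_i$. It is stable under $\mathrm G$.

The Hilbert $p$-class field of $K_n$ is contained in $H$. So $\cH(K_n)$ is the quotient of $X\rtimes\langle\gamma^{p^n}\rangle$ by its commutator subgroup $\nu_nTX$, by $\gamma^{p^n}$, and by the elements $(y_i\gamma)^{p^n}=(\nu_ny_i)\gamma^{p^n}$. This quotient is $X/\nu_nY$.
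\end{proof}

\noindent{\bf Proof of Theorem \ref{main}}. We take the constant (\ref{const}) and the set $\mathcal L_N$. Assertion (i) follows from Proposition \ref{bound} and Lemma \ref{descent}. If $n\geq n_0$, then $p^n-1\geq d(p^e+1)$. Since $\nu_n\equiv T^{p^n-1}\pmod p$, Proposition \ref{bound} gives $\nu_nY\subset pX$. Hence $\rk\cH(K_n)=\rk X$, which proves (ii).\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{cor}}. Let $Z$ be any $\Z_p[\mathrm G]$-submodule of $X$. The space $Z/pZ$ has dimension at most $C$, and $T$ is nilpotent on it. Therefore $\theta:=\gamma^{p^{n_1-1}}-1$ maps $Z$ into $pZ$. Expanding $(1+\theta)^p$, we find that $(\gamma^{p^n}-1)Z\subset p^2Z$ for all $n\geq n_1$. For such $n$, the element $\sum_{i=0}^{p-1}\gamma^{ip^n}$ acts on $Z$ as multiplication by $p$ modulo $p^2Z$. By Nakayama's lemma its image is $pZ$. Applying this to $Z=\nu_nY$ and $Z=\nu_nX$, we obtain
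\[
\nu_{n+1}Y=p\,\nu_nY\quad\text{and}\quad\nu_{n+1}X=p\,\nu_nX\qquad(n_1\leq n<N_\ell).
\]
The first equality and Lemma \ref{descent} give (i), with $\lambda_n=\rk(\nu_nY)$. The norm map $\cH(K_n)\to\cH(K)$ is onto, because $K_n/K$ is totally ramified above $\ell$. So the image of $\cH(K)$ in $\cH(K_n)$ is $\nu_n\cH(K_n)$. By the second equality it is contained in $p^{n-n_1}\cH(K_n)$, which is (ii).\hfill$\square$

\end{document}
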